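# Generic non-degeneracy of periodic orbits and transversality of connecting orbits for the spatial $N$-body problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** For $N$ bodies in $\mathbb R^3$ with potential energy $\sum_{i<j}m_im_jV(|q_i-q_j|)$, the Kupka–Smale property is shown to be generic with respect to the force law $V$ alone. The masses are arbitrary and fixed, and so are the energy and the non-zero angular momentum. For a generic $V$, all relative periodic orbits and their iterates are non-degenerate, and the invariant manifolds of the hyperbolic ones intersect transversally. No orbit is excluded. The result covers identical bodies, orbits with spatial or spatio-temporal symmetries, and the vertical variations of planar orbits.

## 1. Introduction

This paper deals with the generic dynamics of $N\ge3$ point masses in $\mathbb R^3$ governed by
$$m_i\ddot q_i=-\frac{\partial U_V}{\partial q_i},\qquad U_V(q)=\sum_{i<j}m_im_j\,V(|q_i-q_j|). \tag{1.1}$$
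The positive masses $m_i$ are fixed and may be equal. The only parameter is the *force law* $V$, a function of one variable shared by all pairs of bodies. The question is whether the Kupka–Smale theorem holds within so small a class of systems. Theorem 1.2 shows that it does. The following corollary gives a first idea of its content.

**Corollary 1.1.** *Fix an energy $E$ and an angular momentum $\mu\neq0$. For a generic force law, the collision-free solutions with these invariants have the following properties.*

1. *None is a relative equilibrium, and none is periodic in the inertial frame.*
2. *Up to rotations and time translations, at most countably many are relative periodic.*
3. *Each relative periodic orbit, and each connection between hyperbolic ones, survives small changes of $V$, $E$, $\mu$ and the masses.*
4. *Each hyperbolic relative periodic orbit having a homoclinic orbit belongs to a horseshoe.*

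### 1.1 Reduced dynamics

Equip $D=\{x\in\mathbb R^N:\sum m_ix_i=0\}$ with the scalar product $\sum m_ix_iy_i$. A configuration with centre of mass at the origin is an element $q$ of $D\otimes\mathbb R^3$. In an orthonormal basis of $D$ it is an $(N-1)\times3$ matrix. System (1.1) reads $\ddot q=-\nabla U_V(q)$ and preserves
$$H_V=\tfrac12|\dot q|^2+U_V(q),\qquad J=\sum m_i\,q_i\times\dot q_i .$$
Collisions are removed from the phase space.

Fix $\mu\ne0$ and call its direction *vertical*. Rotations about the vertical axis act freely on $J^{-1}(\mu)$. The quotient $\mathcal M=J^{-1}(\mu)/SO(2)$ is an analytic symplectic manifold of dimension $6N-10$ [MW], on which $H_V$ defines the *reduced flow*. Its equilibria and periodic orbits are the relative equilibria and relative periodic orbits of (1.1). Periodic orbits are understood to be non-constant. After one period, the corresponding solution has turned about the vertical axis by a *rotation angle* $\theta$.

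### 1.2 Non-degeneracy and transversality

A periodic orbit in $\{H_V=E\}\subset\mathcal M$ is *non-degenerate* if no eigenvalue of its linearized Poincaré map, taken inside this level, is a root of unity. It is *hyperbolic* if no eigenvalue has modulus one.

A *connection* is a non-periodic orbit in $W^u(\gamma^-)\cap W^s(\gamma^+)$, where $\gamma^\pm$ are hyperbolic periodic orbits, possibly equal. It is *transverse* if these manifolds are transverse along it inside the level.

### 1.3 The space of force laws

The space $C^\infty((0,\infty),\mathbb R)$ carries the topology of convergence of all derivatives on compact sets. It is a second countable Baire space. A property is *generic* if it holds outside a meagre set.

### 1.4 Main result

**Theorem 1.2.** *Let $N\ge3$, $m_1,\dots,m_N>0$, $E\in\mathbb R$ and $\mu\in\mathbb R^3\setminus\{0\}$. For a generic force law $V$, the reduced flow on $\{H_V=E\}\subset\mathcal M$ has the following properties.*

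1. *It has no equilibrium.*
2. *Every periodic orbit is non-degenerate, and its rotation angle is an irrational multiple of $\pi$.*
3. *Every connection is transverse.*

The usual transversality argument is not available. A perturbation $W$ of $V$ acts on all pairs, at all times at which their distance lies in its support. If the orbit has a symmetry, the Melnikov integral $\int\langle\nabla U_W,\zeta\rangle\,dt$ vanishes for *every* $W$ as soon as the Jacobi field $\zeta$ averages to zero over the symmetry group.

We assume instead that a degeneracy persists on an open set of force laws. It then produces a variation of the orbit along which all the integrals $\int U_W\,dt$ are stationary to second order (section 6). Such variations are studied in section 5, using identities of definite sign in which symmetric copies cannot cancel. Sections 2 to 4 provide the tools.

### 1.5 Short historical review

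The theorem of Kupka and Smale [K, S1] was extended by Robinson [Ro] to Hamiltonian systems, with arbitrary perturbations of the Hamiltonian. Genericity with respect to a potential was studied by Oliveira [O], Rifford and Ruggiero [RR], and Bernard [B], who completed the proof of the non-degeneracy of closed orbits; see also [Ra]. For orbits homoclinic to equilibria, Joly and Risler [JR] prove generic transversality in the asymmetric case. They point out that the Melnikov integral obstructs their argument for reversible orbits.

In these works the potential is an arbitrary function on configuration space, so that perturbations can be localized near one point of an orbit. Such perturbations do not preserve the form (1.1).

For the $N$-body problem, Schmah and Stoica [SS] prove generic versions of Saari's conjecture, again in larger classes of systems. Liu and Liu [LL] prove that planar Newtonian relative equilibria are finite in number for generic masses. We know of no previous Kupka–Smale theorem for the spatial system (1.1).

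Three ideas used below have antecedents. Differentiating a persistent identity with respect to the parameter, and isolating its most singular part modulo a term of finite rank, is a method of Henry [H]. Section 4.1 is akin to the rigid synchrony results for networks in [GRW]. The computations with Gram matrices follow Albouy and Chenciner [AC].

## 2. Preliminary properties of the $N$-body system

### 2.1 Pairs and their Laplacians

For a pair $e=\{i,j\}$ with $i<j$, write $c_e=m_im_j$, $q_e=q_i-q_j$ and $r_e=|q_e|$. Define the symmetric operator $L_e$ on $D$ by $\langle L_ex,x\rangle=c_ex_e^2$. For a set $S$ of pairs, put $L_S=\sum_{e\in S}L_e$ and $c_S=\sum_{e\in S}c_e$.

The $L_e$ span the symmetric operators on $D$, and their sum is $M\,\mathrm{Id}$, where $M=\sum m_i$. Since $L_eq=c_er_e\nabla r_e$, system (1.1) reads
$$\ddot q=-Aq,\qquad A=\sum_e\varphi(r_e)L_e,\qquad \varphi(r)=V'(r)/r, \tag{2.1}$$
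and gives
$$\ddot r_e=\frac{|\dot q_e|^2-\dot r_e^2}{r_e}-\sum_g c_gV'(r_g)\langle\nabla r_e,\nabla r_g\rangle. \tag{2.2}$$
The product $\langle\nabla r_e,\nabla r_g\rangle$ is zero if $e$ and $g$ are disjoint, and positive if $e=g$. If they share one body, it has the sign of the cosine of their angle at this body.

**Lemma 2.1.** *If $S$ and its complement $S^c$ are non-empty, then $\langle L_Sq,L_{S^c}q\rangle>0$ for every collision-free $q$.*

*Proof.* Let $u=L_Sq$. Since $L_S+L_{S^c}=M\,\mathrm{Id}$,
$$M\langle L_Sq,L_{S^c}q\rangle=\sum_{e\in S}c_e|Mq_e-u_e|^2+\sum_{e\notin S}c_e|u_e|^2 .$$
If this vanishes, then $u_e=Mq_e$ on $S$ and $u_e=0$ off $S$. Some triangle has sides of both kinds. Summing the differences of $u$ around it shows that one of its sides has length zero. ∎

### 2.2 Solutions with periodic distances

**Lemma 2.2.** *If all distances along a solution with $J=\mu$ are $T$-periodic, its image in $\mathcal M$ is $2T$-periodic. In particular, if they are constant, this image is an equilibrium.*

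*Proof.* The matrices $Q=qq^T$ and $A$ are functions of the distances, hence periodic. So is $2\dot q\dot q^T=\ddot Q+AQ+QA$. The matrix $\dot qq^T$ is bounded and has the periodic derivative $\dot q\dot q^T-AQ$, so it is periodic too.

The states at times $0$ and $T$ thus have the same Gram matrix and differ by some $O\in O(3)$. Conservation of $J$ gives $O\mu=\pm\mu$, so $O^2$ is a vertical rotation. ∎

### 2.3 A variation formula

Let $\omega$ be the symplectic form, with the convention $\iota_{X_H}\omega=dH$.

**Lemma 2.3.** *Let $z(t,s,\varepsilon)$, $0\le t\le T(s,\varepsilon)$, be a smooth family of trajectories of energy $E$ for $V+\varepsilon W$, in the full phase space or in $\mathcal M$. Its endpoints $z^0,z^1$ satisfy*
$$\omega(\partial_sz^1,\partial_\varepsilon z^1)-\omega(\partial_sz^0,\partial_\varepsilon z^0)=-\partial_s\int_0^TU_W\,dt .$$

*Proof.* Since the energy is constant, $\iota_{\partial_t}z^*\omega=-U_W\,d\varepsilon$. Hence $z^*\omega=h\,ds\wedge d\varepsilon-U_W\,dt\wedge d\varepsilon$ for some function $h$. This form is closed, so $\partial_th=-\partial_sU_W$. Restricting it to the surfaces $t=0$ and $t=T$ gives the formula. ∎

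## 3. Tools for genericity

Let $\mathcal A$ be the closure of the real trigonometric polynomials with rational frequencies, for the supremum norm on the strip $|\operatorname{Im}r|<1$. It is a separable Banach space of analytic functions, contains the constants, and is dense in $C^\infty((0,\infty))$. Throughout, $\mathcal U$ is an open ball of $\mathcal A$, which may be replaced by a smaller one without notice.

### 3.1 Analytic branches

**Lemma 3.1.** *Let $f$ be an analytic map from an open subset of $\mathbb R^n\times\mathcal A$ to a finite-dimensional space. If the projection of $f^{-1}(0)$ to $\mathcal A$ is not meagre, there is an analytic map $y_0:\mathcal U\to\mathbb R^n$ with $f(y_0(V),V)=0$.*

*Proof.* We argue by induction on $n$. Consider the zeros at which all $y$-derivatives of $f$ vanish; when $n=0$, these are all the zeros.

Suppose their projection is not meagre. Then the same holds for those lying in some product of balls $B\times\mathcal U$. For the corresponding $V$, the map $f(\cdot,V)$ vanishes on $B$. For fixed $y\in B$, the closed set $\{V:f(y,V)=0\}$ therefore has interior points, and $y_0$ can be taken constant.

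Every other zero lies on a hypersurface $\{g=0\}$, where $g$ is a $y$-derivative of a component of $f$ and $D_yg\neq0$. These zeros are covered by countably many graphs, each expressing one coordinate of $y$ analytically in terms of $V$ and the other coordinates. If the first case does not occur, the induction hypothesis applies on one of these graphs. ∎

### 3.2 Identities holding for an open set of force laws

Let $Y_\alpha(x,V)$ be a countable family of finite-dimensional vectors, analytic in a real variable $x$ and $C^1$ in $V\in\mathcal U$. Each $Y_\alpha$ contains a configuration, whose distances $r_{\alpha g}$ lie in a compact interval $K\subset(0,\infty)$. Fix $j\geq1$, and let $\mathbf V_\alpha$ be the list of the numbers $V^{(i)}(r_{\alpha g})$ with $1\le i\le j$. Assume that, for all $(x,V)$,
$$\partial_xY_\alpha=\mathcal X_\alpha(Y_\alpha,\mathbf V_\alpha),\qquad\sum_\alpha\Phi_\alpha(Y_\alpha,\mathbf V_\alpha)=0, \tag{3.1}$$
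where $\mathcal X_\alpha$ and $\Phi_\alpha$ belong to a finite list of smooth functions.

An infinite family is required to be *tame*, in the following sense.

- One has $Y_\alpha=(z_\alpha,v_\alpha)$, the $z_\alpha$ stay in a compact set, and both $\Phi_\alpha$ and the $v$-component of $\mathcal X_\alpha$ vanish when $v_\alpha=0$.
- For some $x_0$, one has $(Y_\alpha(x_0,V))_\alpha=\Psi(V,\ell(V))$. Here $\ell:\mathcal U\to\mathbb R^m$ is $C^1$. The map $\Psi$ is $C^1$ on an open subset of $C^r(K)\times\mathbb R^m$, for some finite $r$, into the sequences normed by $\sup_\alpha(|z_\alpha|+|v_\alpha|/\vartheta_\alpha)$, for some summable weights $\vartheta_\alpha>0$.

These conditions allow (3.1) to be differentiated term by term. For a finite family the second one is automatic, with $\ell$ the initial data.

**Lemma 3.2.** *Let $\Phi_{\alpha g}$ be the partial derivative of $\Phi_\alpha$ with respect to the argument $V^{(j)}(r_{\alpha g})$. For every $V$, every $x$ outside a countable set, and every $b$ which is not the value of a constant function $r_{\alpha g}(\cdot,V)$,*
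$$\sum_{(\alpha,g):\ r_{\alpha g}(x)=b}\Phi_{\alpha g}(x)=0 .$$
*If no $r_{\alpha g}$ is constant, then $\sum_{\alpha,g}w(r_{\alpha g})\Phi_{\alpha g}=0$ for all $x$ and all continuous $w$.*

*Proof.* Work on a compact interval of values of $x$. Choose $k\ge1$ with $j+k\ge r$. Differentiate the identity $k$ times in $x$, and then in $V$ in a direction $W\in\mathcal A$. This gives
$$\sum_{\alpha,g}\Phi_{\alpha g}\,(\partial_xr_{\alpha g})^k\,W^{(j+k)}(r_{\alpha g})=E_W(x)+e_W(x). \tag{3.2}$$
The term $e_W$ comes from $D\ell(V)W$ and lies in a fixed finite-dimensional space of smooth functions. The term $E_W$ contains the lower derivatives of $W$ and the rest of the variation of the $Y_\alpha$. By Gronwall's inequality, $\|E_W\|_{C^1}\le C\|W\|_{C^{j+k}(K)}$. Since finite-dimensional spaces are closed, (3.2) extends to all smooth $W$.

Let $\chi$ be a bump function with $\chi(0)=1$. Take $W_\delta$ bounded in $C^{j+k}(K)$ with $W_\delta^{(j+k)}=\chi((\cdot-b)/\delta)$. The left side of (3.2) stays bounded as $\delta\to0$, hence so does $e_{W_\delta}$. The right side is therefore uniformly Lipschitz.

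By dominated convergence, the left side tends pointwise to
$$\sum_{r_{\alpha g}(x)=b}\Phi_{\alpha g}\,(\partial_xr_{\alpha g})^k .$$
This function of $x$ is thus continuous. It vanishes outside a countable set, so it vanishes everywhere.

For $x$ outside a countable set, two functions $r_{\alpha g}$ with the same value at $x$ are identical, and the non-constant ones have non-zero derivative. This proves the first claim. The second follows by summing over $b$ and by continuity. ∎

## 4. Solutions depending on the force law

A *family* is an analytic map $V\mapsto q_V$ on $\mathcal U$, where $q_V$ is a global solution for $V$ with energy $E$ and momentum $\mu$. We require that its distances stay in a compact interval $K\subset(0,\infty)$ and that it is not a relative equilibrium. A *Jacobi field* is a solution of the linearized equation. It is *trivial* if it is a constant linear combination of $\dot q$ and $\mu\times q$.

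### 4.1 Classes of pairs

**Lemma 4.1.** *After shrinking $\mathcal U$, no distance is constant along any $q_V$.*

*Proof.* Let $S$ be the set of pairs whose distance is constant for all $V$. Shrink $\mathcal U$ so that the other distances are never constant. By Lemma 2.2, $S^c$ is non-empty.

For $e\in S$, apply Lemma 3.2 with $j=1$ to the identity $\ddot r_e=0$, written as in (2.2). Multiplying the resulting identities by $b$ and summing gives $\langle\nabla r_e,L_{S^c}q\rangle=0$. Hence $\langle L_Sq,L_{S^c}q\rangle=0$, and $S$ is empty by Lemma 2.1. ∎

Two pairs are in the same *class* if their distances agree for all $(t,V)$. Distinct classes have distinct distances on a dense open set of $(t,V)$. So, for an identity along $q_V(t)$, Lemma 3.2 says that the coefficients of $V^{(j)}(r_g)$ sum to zero over each class.

A slight extension is needed for symmetries involving time. Let $\gamma_1=\mathrm{id},\dots,\gamma_m$ be isometries of the time axis, analytic in $V$, such that each $r_e(\gamma_kt)$ is identically equal to some $r_{e'}(t)$. The *stack* $(q_V(\gamma_1t),\dots,q_V(\gamma_mt))$ solves (2.1) in $(D\otimes\mathbb R^3)^m$, with pairs indexed by $(k,e)$. Its classes are defined as above. Each class meets the first copy, so Lemma 2.1 holds for unions of classes. Sections 4.1 and 4.2 apply to stacks as well as to families.

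Let $\mathfrak g$ be the Lie algebra of quadratic forms in $(q,p)$ generated, under Poisson brackets, by $|p|^2$ and the forms $\langle L_{\mathcal C}q,q\rangle$, where $\mathcal C$ runs over the classes. Equation (2.1) is Hamilton's equation for the time-dependent form
$$h_t=\tfrac12\big(|p|^2+\langle A(t)q,q\rangle\big)\in\mathfrak g .$$
Let $\mathcal B$ be the space of symmetric operators $B$ with $\langle Bq,q\rangle\in\mathfrak g$. It contains $\mathrm{Id}$ and the $L_{\mathcal C}$. For $B,B'\in\mathcal B$, successive brackets show that
$$\langle Bq,p\rangle,\quad\langle Bp,p\rangle,\quad\langle Bp,B'q\rangle,\quad\langle BB'q,B'q\rangle\quad\text{belong to }\mathfrak g. \tag{4.1}$$
In particular, $\mathcal B$ is stable under squaring.

**Lemma 4.2.** *Let $\Delta_V(t)$ be a linear form on a $\mathfrak g$-invariant space of quadratic forms, $C^1$ in $V$, with $\frac d{dt}\Delta(P)=\Delta(\{P,h_t\})$. The space of those $P$ for which $\Delta(P)$ vanishes for all $(t,V)$ is $\mathfrak g$-invariant.*

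*Proof.* For such a $P$,
$$\Delta(\{P,|p|^2\})+\sum_{\mathcal C}\varphi(r_{\mathcal C})\,\Delta(\{P,\langle L_{\mathcal C}q,q\rangle\})=0,$$
where $r_{\mathcal C}$ is the distance of the class. Lemma 3.2, with $j=1$ and $Y=(q,\dot q,\Delta)$, shows that each term of the sum vanishes. So does the first term. ∎

Take for $\Delta$ the evaluation at $(q,\dot q)$, and $P=|q_e|^2-|q_{e'}|^2$ with $e,e'$ in the same class. Call a configuration $v$ *balanced* if $|v_e|$ depends only on the class of $e$. We obtain two facts.

- **(B1)** For $P\in\mathfrak g$, the number $dr_e(\partial_pP)$ at $(q,\dot q)$ depends only on the class of $e$. This applies to $dr_e(Bq)$ and $dr_e(B\dot q)$ for $B\in\mathcal B$.
- **(B2)** For $B\in\mathcal B$ and $\beta\in\mathbb R$, the configurations $e^B(q+\beta\dot q)$ and $\beta\dot q+Bq$ are balanced.

For (B2), use invariance under the flows of $|p|^2$, $\langle Bq,q\rangle$ and $\langle Bq,p\rangle$, and the fact that balanced configurations form a closed cone.

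### 4.2 Constant delays are equal

Let $q(t,s)$ be a curve of solutions for $V$ through $q_V$, defined on a time interval, whose 2-jet in $s$ is $C^1$ in $V$. Derivatives in $s$ are taken at $s=0$ unless stated otherwise. If $\partial_sr_e=0$ for all $e$, define the *delays*
$$\sigma_e=\partial_s^2r_e/\dot r_e .$$

**Lemma 4.3.** *If the means $\sigma_{\mathcal C}=c_{\mathcal C}^{-1}\sum_{e\in\mathcal C}c_e\sigma_e$ are independent of $t$ for every $V$, they are all equal.*

*Proof.* Differentiate $\sum_{e\in\mathcal C}c_e(\partial_s^2r_e-\sigma_{\mathcal C}\dot r_e)=0$ twice in time, using (2.2). Since $\partial_sr_g=0$, the derivative $V'''$ occurs neither in this identity nor in the equation of the 2-jet. Apply Lemma 3.2 with $j=2$, including the constant $\sigma_{\mathcal C}$ in $Y$. For each class $\mathcal D$ it gives
$$\sum_{g\in\mathcal D}c_g\,dr_g(L_{\mathcal C}q)\,(\sigma_g-\sigma_{\mathcal C})=0 .$$
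By (B1), this reads $\langle L_{\mathcal C}q,L_{\mathcal D}q\rangle(\sigma_{\mathcal D}-\sigma_{\mathcal C})=0$. Apply Lemma 2.1 to the union of the classes having a given mean. ∎

### 4.3 Jacobi fields preserving all distances

A *flex* is a Jacobi field $\zeta_V$, analytic in $V$, with $dr_e(\zeta)=0$ for all $e$ and $t$. A solution is *planar* if it stays in the horizontal plane.

**Lemma 4.4.** *A flex leaves the Gram matrix of $(q,\dot q)$ stationary. If $q_V$ is not planar, the flex is a constant infinitesimal rotation. If $q_V$ is planar, its horizontal part is one.*

*Proof.* A flex satisfies $\ddot\zeta=-A\zeta$ and $q\zeta^T+\zeta q^T=0$. Differentiating the second relation shows that $R=\dot q\zeta^T+\dot\zeta q^T$ is antisymmetric. Its derivative $\dot q\dot\zeta^T+\dot\zeta\dot q^T$ is symmetric, hence zero. One more derivative gives $AR=RA$. By Lemma 3.2, $R$ commutes with every $L_{\mathcal C}$.

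Fix $(t,V)$. For $a,b\in D$,
$$\langle q^Ta+\dot q^Tb,\ \zeta^Ta+\dot\zeta^Tb\rangle=b^TRa . \tag{4.2}$$
Call $(a,b)$ a *dependency* if $q^Ta+\dot q^Tb=0$. The quadratic form $b^TRa$ vanishes on dependencies, which form a subspace of codimension at most $3$. Its signature is $(\operatorname{rk}R,\operatorname{rk}R)$, so $\operatorname{rk}R\le3$.

Suppose $R\neq0$. Then it has rank $2$, and each $L_{\mathcal C}$ acts on its range as a scalar $\lambda_{\mathcal C}$. Let $\Pi\subset D$ be the kernel of $B=\sum(L_{\mathcal C}-\lambda_{\mathcal C})^2\in\mathcal B$, and $\pi$ the orthogonal projection onto $\Pi$. Then $\Pi$ contains the range of $R$. Since $\pi=\lim_{s\to\infty}e^{-sB}$, (B2) shows that every $v$ in the span of $\pi q$ and $\pi\dot q$ is balanced. Consequently
$$c_{\mathcal C}|v_e|^2=\lambda_{\mathcal C}|v|^2\qquad(e\in\mathcal C). \tag{4.3}$$

*Case 1: $\pi q$ and $\pi\dot q$ are dependent.* An $SL_2$ change of the couples $(q,\dot q)$ and $(\zeta,\dot\zeta)$ preserves $J$ and (4.2), so we may assume $\pi\dot q=0$. Let $Z=q^T\Pi^\perp+\dot q^T\Pi^\perp\subset\mathbb R^3$.

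If $a\in\Pi$ and $q^Ta\in Z$, then for each $b\in\Pi$ the couple $(a,b)$ is the projection of a dependency. Hence $Ra=0$. Since $R$ has rank $2$, it follows that $\dim Z\le1$.

Now $J$ is the sum of the vectors $q^Ta\times\dot q^Ta$ over an orthonormal basis of $D$. In a basis adapted to $\Pi$, all these terms vanish. This contradicts $\mu\ne0$.

*Case 2: they are independent.* Let $v,v'$ be an orthonormal basis of their span. By (4.3), $|v_e|=|v'_e|$ and $\langle v_e,v'_e\rangle=0$ for all $e$. This means $(v+iv')(v+iv')^T=0$. Isotropic subspaces of $\mathbb C^3$ have dimension at most one, so $v+iv'=x\otimes\epsilon$ with $x\in\mathbb C\otimes\Pi$ and $\epsilon\in\mathbb C^3$. Therefore
$$b^TRa=0\quad\text{whenever } a,b\in\Pi\text{ and } x^T(a-ib)=0 .$$

Suppose first that $\operatorname{Re}x$ and $\operatorname{Im}x$ are independent, so that $x^T:\Pi\to\mathbb C$ is onto. Every $b$ then occurs in such a couple, and any element of $\ker x^T$ may be added to $a$. So $R$ vanishes on $\ker x^T$. Choosing $x^Ta=1$ and $x^Tb=-i$ shows that it also vanishes on the two-dimensional quotient, a contradiction.

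Otherwise $x$ is a multiple of a real vector $y\in\Pi$, and $y_e=0$ implies $\lambda_{\mathcal C}=0$ for the class of $e$. Every $y'\in\Pi$ thus satisfies $y'_e=0$ whenever $y_e=0$. Let $S$ be the set of pairs on which $|y_e|$ is maximal. It is a union of classes, so $L_S$ acts on $\Pi$ as a positive scalar. The vector $y'$ is constant on the bodies where $y$ is maximal, and also on those where $y$ is minimal. Hence $L_Sy'$ is a multiple of $L_Sy$. So $\dim\Pi=1$, again a contradiction.

Thus $R=0$, which is the first claim. Write the left side of (4.2) as $\langle X(a,b),X'(a,b)\rangle$. The range of $X$ is $\mathbb R^3$ in the non-planar case, and the horizontal plane otherwise. By polarization, the component of $X'$ in this range equals $\Omega X$ with $\Omega$ antisymmetric. Uniqueness for the equation $\ddot\zeta=-A\zeta$ extends this to all times. ∎

## 5. Variations that no force law detects

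### 5.1 Notation and statement

In this section the family is of one of two kinds. Either it is *periodic*, and time runs over one period, not necessarily minimal. Or it consists of *connections* between analytic families of hyperbolic periodic orbits, and time runs over $\mathbb R$.

Cut the time interval at passages through fixed transverse sections. The cuts are finite in number, except for those at the successive returns to one section of each limit orbit. A *variation* consists, on each piece, of a curve $q(t,s)$ of solutions for $V$ through $q_V$. On every piece, $\partial_sq$ must agree modulo trivial fields with one Jacobi field $\zeta_V$, analytic in $V$. This field, which may be zero, is the *first-order part* of the variation.

Call a value *exceptional* if it is a critical value of some $r_e$ on the orbit or its limit orbits, or lies in the closure of the values taken by the distances at the cuts. Exceptional values form a countable compact set.

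Let $a_0$ be non-exceptional for $V_0$. A *crossing* $\alpha=(e,t_\alpha)$ of the level $a$ is a solution of $r_e(t_\alpha)=a$. Crossings are uniformly transverse, so all of them depend analytically on $(V,a)$ in a single connected neighbourhood of $(V_0,a_0)$. Two crossings are *twins* if their speeds $|\dot r_e|$ agree throughout this neighbourhood.

Let $z_\alpha(a,s)$ be the state at which $q(\cdot,s)$ crosses $r_e=a$ near $t_\alpha$. A prime denotes $d/da=\dot r_e^{-1}d/dt$, except on $V$. The 2-jets $Y_\alpha=(z_\alpha,\partial_sz_\alpha,\partial_s^2z_\alpha)$ solve an equation of the form (3.1) with $x=a$ and $j=3$. We require them to be tame. For this purpose each $z_\alpha$ may be turned about the vertical axis by an angle depending on $(s,V)$, since only invariant functions of it are used.

The variation is *null* if the sum over the pieces of $\partial_s^2\int U_W\,dt$ vanishes, for every $V$ and every smooth $W$ supported away from the exceptional values. Taking $a$ as the integration variable, this means
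$$\sum_\alpha c_e\,\partial_s^2\,\frac1{|\dot r_e|}\big(z_\alpha(a,s)\big)=0. \tag{5.1}$$

**Proposition 5.1.** *A null variation has the following properties.*

1. *There is a number $\tau(V)$ such that $\zeta-\tau\dot q$ is a flex. After a time shift on each piece, one may therefore assume $\partial_sr_e=0$ for all $e$.*
2. *With this normalization, $\sum_{\alpha\in\mathcal T}c_e\dot\sigma_e(t_\alpha)=0$ for every equivalence class $\mathcal T$ of twins.*

The proof occupies the next two subsections. There, $n_g=\partial_sr_g$ and $N_g=\partial_s^2r_g$ are computed along $z_\alpha(a,s)$.

### 5.2 Crossings of the longest distances

Take $a_0$ slightly below the supremum of all distances along the orbit. Distances are bounded below, so by the law of cosines a side of length close to this supremum makes an acute angle with every adjacent side. For all crossings near $(V_0,a_0)$, the weight
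$$\rho_{\alpha g}=c_ec_g\langle\nabla r_e,\nabla r_g\rangle/|\dot r_e|^3$$
is thus positive if $g$ meets $e$, and zero otherwise.

*Step 1.* Differentiating (5.1) gives
$$\sum_\alpha c_e\,\partial_s^2\big(\ddot r_e/|\dot r_e|^3\big)=0. \tag{5.2}$$
By (2.2), the coefficient of $V'''(r_g)$ is $-\rho_{\alpha g}n_g^2$. Lemma 3.2 gives $\sum\rho_{\alpha g}n_g^2=0$. Hence $n_g=0$ whenever $g$ meets $e$.

*Step 2.* Identity (5.2) now reads
$$\sum_{\alpha,g}\rho_{\alpha g}V''(r_g)N_g=\sum_\alpha\Phi_\alpha ,$$
where $\Phi_\alpha$ depends only on the numbers $V'(r_g)$ and on the 2-jets of $q$ and $\dot q_e$. The acceleration $\ddot q_e$ involves only pairs meeting $e$. By step 1, $\Phi_\alpha'$ therefore contains no $V'''$. Differentiating and applying Lemma 3.2 gives, for every smooth $w$,
$$\sum_{\alpha,g}\rho_{\alpha g}\,r_g'\,w(r_g)\,N_g=0. \tag{5.3}$$

*Step 3.* Differentiate (5.3) twice. The derivative $V'''$ appears only through
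$$N_g''=\partial_s^2\big((\ddot r_g-r_g'\ddot r_e)/\dot r_e^2\big).$$
By (2.2), step 1 and Lemma 3.2,
$$\sum_{\alpha,g,h}\rho_{\alpha g}\,r_g'\,w(r_g)\,c_h\langle\nabla r_g,\nabla r_h\rangle\,n_h^2/\dot r_e^2=0 .$$
Let $w$ tend boundedly to the indicator function of a value $b$. For $a$ outside a countable set, the remaining slopes $r_g'$ are equal and non-zero. Hence
$$\sum_{(\alpha,g):\ r_g=b}\ \sum_h\rho_{\alpha g}\,c_h\langle\nabla r_g,\nabla r_h\rangle\,n_h^2/\dot r_e^2=0. \tag{5.4}$$

Suppose some $n_h$ is non-zero. Consider all triples $(\alpha,g,h)$ such that $n_h\ne0$ and $g$ meets both $e$ and $h$. Let $b^*$ be the supremum of $r_g$ over these triples.

In such a triple, $h=\{k,l\}$ is disjoint from $e$, and $g=\{i,k\}$ with $i\in e$. Then $(\alpha,\{i,l\},h)$ is another such triple, so $r_{il}\le b^*$. If $r_g$ is close enough to $b^*$, the angle between $g$ and $h$ is therefore acute.

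Choose for $b$ one of these values $r_g$, close to $b^*$. All non-zero terms of (5.4) are then positive, and there is at least one. This is a contradiction.

So all $n_h$ vanish. By analyticity in $t$, there is a meromorphic function $\tau(t)$ with
$$dr_g(\zeta)=\tau(t)\,\dot r_g\quad\text{for all } g. \tag{5.5}$$

### 5.3 Separation of the crossings by their speed

Now let $a_0$ be any non-exceptional value. Extend the distance of a class to all configurations by $r_{\mathcal C}^2=\langle L_{\mathcal C}q,q\rangle/c_{\mathcal C}$. By (5.5), $r_g-r_{\mathcal C}=O(s^2)$ for $g\in\mathcal C$, so
$$\sum_{g\in\mathcal C}c_gW(r_g)=c_{\mathcal C}W(r_{\mathcal C})+O(s^4).$$
The simultaneous crossings of the pairs of a class may thus be merged into a single one, defined by $r_{\mathcal C}=a$. For these merged crossings, all $n_g$ vanish and $\sum_{g\in\mathcal C}c_gN_g=0$. In particular, $V'''$ drops out of the equation for the 2-jets. By (B1),
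$$\sum_{g\in\mathcal C}N_g\langle v,L_gq\rangle=0\quad\text{for } v\in\operatorname{span}(L_{\mathcal C}q,\ L_{\mathcal C}^2q,\ L_{\mathcal C}\dot q). \tag{5.6}$$

Put
$$\kappa=\frac{|L_{\mathcal C}q|^2}{\langle L_{\mathcal C}q,q\rangle},\qquad u=\frac{\kappa}{\dot r_{\mathcal C}^2},\qquad G_k=\frac{c_{\mathcal C}}{|\dot r_{\mathcal C}|}\,u^k .$$
We claim that
$$\sum_\alpha\partial_s^2G_k=0\quad\text{for all } k\ge0. \tag{5.7}$$

For $k=0$ this is nullity. Assume it holds for $k$. Since $\partial_pG_k=-(2k+1)G_k\nabla r_{\mathcal C}/\dot r_{\mathcal C}$,
$$G_k'=(2k+1)\frac{G_k}{\dot r_{\mathcal C}^2}\sum_{g\in\mathcal C}\varphi(r_g)\langle\nabla r_{\mathcal C},L_gq\rangle+\Theta_\alpha .$$
Here $\Theta_\alpha$ consists of $\langle\partial_qG_k,p\rangle/\dot r_{\mathcal C}$ and of the analogous sum over $g\notin\mathcal C$. Its gradient in $p$ lies in the span appearing in (5.6).

By (5.6), the sum over $g\in\mathcal C$ equals $V'(a)\kappa+O(s^3)$. The derivative of (5.7) is therefore
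$$(2k+1)V'(a)\sum_\alpha\partial_s^2G_{k+1}+\sum_\alpha\partial_s^2\Theta_\alpha=0 .$$
Differentiate once more. The result is affine in the numbers $V'''(r_g)$. By Lemma 3.2 with $j=3$ and $w=V'''$, these terms sum to zero and may be removed.

Lemma 3.2 with $j=2$ applies to what remains, and we use it with $b=a$. For a dense set of $(V,a)$, only the pairs of $\mathcal C$ have distance $a$ at the crossing. In $\partial_s^2\Theta_\alpha'$, the coefficient of $V''(a)$ is a multiple of $\sum_{g\in\mathcal C}N_g\langle\partial_p\Theta_\alpha,L_gq\rangle$, which vanishes by (5.6). The total coefficient of $V''(a)$ is thus $(2k+1)\sum\partial_s^2G_{k+1}$. It must vanish, which proves (5.7).

The values $u_\alpha$ are bounded, and polynomials are dense in $C^2$ on compact intervals. So (5.7) says that the distribution $\lambda_0-\frac{d}{du}\lambda_1+\frac{d^2}{du^2}\lambda_2$ vanishes, where the $\lambda_i$ are finite atomic measures with
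$$\lambda_0=\sum_\alpha(\partial_s^2G_0)\,\delta_{u_\alpha},\qquad\lambda_2=\sum_\alpha G_0\,(\partial_su)^2\,\delta_{u_\alpha}.$$
Integrating twice shows that $\lambda_2$ is a function, hence zero. In the same way $\lambda_1=0$, and then $\lambda_0=0$.

From $\lambda_2=0$ we get $\partial_su=0$ at every crossing. Since $\kappa$ is a function of the distances, $\partial_s\kappa=0$. Hence $0=\partial_s\dot r_{\mathcal C}=\dot\tau\,\dot r_{\mathcal C}$, and $\tau$ is constant. This is conclusion 1.

With the normalization $\partial_sr_e=0$, one has $\partial_s^2G_0=-\sum_{e\in\mathcal C}c_e\dot\sigma_e/|\dot r_{\mathcal C}|$. Since $\lambda_0=0$, these numbers sum to zero over the crossings with a given value of $u$.

For $(V,a)$ in a residual set, an equality $u_\alpha=u_\beta$ holds only if it holds identically. In that case, differentiate it and apply Lemma 3.2 with $j=1$ and $w(r)=r$. Since $\sum_gc_gr_g\nabla r_g=Mq$, we find that $\kappa/\dot r_{\mathcal C}^4$ is also the same at $\alpha$ and $\beta$. So these crossings are twins.

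Each class of twins is therefore a union of level sets of $u$. Conclusion 2 follows for these $(V,a)$, and by continuity for all. ∎

### 5.4 The rotation angle

**Proposition 5.2.** *The rotation angle of a periodic family is not a constant rational multiple of $\pi$.*

*Proof.* Otherwise the solutions $q_V$ are periodic in the inertial frame, with a period analytic in $V$. Put
$$V_s=e^{-2s}V+(1-e^{-2s})\,E\Big/\sum_ec_e,\qquad q(t,s)=q_{V_s}(e^st).$$
This is a periodic solution for $V$, with energy $E$ and angular momentum $e^s\mu$.

Replace $V$ by $V+\varepsilon W$ in this construction and apply Lemma 2.3 in the full phase space. It shows that the integral of $U_W$ over one period is independent of $s$. This holds for $W\in\mathcal A$, hence for all smooth $W$, so the variation is null.

By Proposition 5.1 and Lemma 4.4, the Gram matrix of $(q,\dot q)$ is stationary in $s$ up to a time shift. But $|J|^2=e^{2s}|\mu|^2$ is a polynomial in this matrix and is independent of time, a contradiction. ∎

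### 5.5 Vertical variations of planar solutions

**Proposition 5.3.** *Consider a null variation of a family of planar solutions, and let $\nu$ be the vertical component of its first-order part. For each $V$ and each pair $e$, there is a constant horizontal vector $\beta_e$ with $\nu_e(t)=\langle\beta_e,q_e(t)\rangle$.*

*Proof.* Fix $V_0$. Let $\Gamma$ be the set of germs at $V_0$ of analytic families of isometries $\gamma$ of the time axis such that $r_e(t)=r_{e'}(\gamma t)$ identically, for some $e,e'$. Two crossings are twins exactly when they are related in this way, since twins satisfy $t_\beta'=\pm t_\alpha'$.

*Step 1: $\Gamma$ is a group.* Given $\gamma\in\Gamma$, let $S$ be the set of pairs $e$ for which such an $e'$ exists. For $e\in S$, differentiate the identity twice and apply Lemma 3.2 with $j=1$. For generic $(t,V)$, the value $r_g(t)$ of a pair $g\notin S$ is taken by no distance at time $\gamma t$. Hence $\langle\nabla r_e,L_{S^c}q\rangle=0$, and $S^c$ is empty by Lemma 2.1. So $\Gamma$ is the group preserving the finite set of functions $r_e$.

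In the periodic case $\Gamma$ is finite modulo the period, because a crossing has finitely many twins in one period. For connections, Lemma 2.2 shows that $\Gamma$ contains no non-trivial translation, so it has at most two elements.

Form the stack associated with a set of representatives of $\Gamma$. Work near a time whose images are distinct modulo the period and carry no exceptional distance. The classes of this stack are the classes of twins. By Proposition 5.1 their mean delays are constant, and by Lemma 4.3 they are equal. After a time shift of order $s^2$, for every class of the stack,
$$\sum_{g\in\mathcal C}c_g\,\partial_s^2r_g=0. \tag{5.8}$$

*Step 2: all of $\mathfrak g$ is stationary.* For $P$ in the algebra $\mathfrak g$ of the stack, put $\Delta(P)=\partial_s^2P(q,\dot q)$. By (2.1),
$$\frac d{dt}\Delta(P)=\Delta(\{P,h_t\})-\sum_g\frac{d\varphi}{dr}(r_g)\,(\partial_s^2r_g)\,c_gr_g\,dr_g(\partial_pP).$$
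The last sum vanishes by (B1) and (5.8), so Lemma 4.2 applies.

By (5.8), $\Delta$ vanishes on the forms $\langle L_{\mathcal C}q,q\rangle$. It therefore vanishes on the ideal they generate. This ideal contains $|q|^2$, hence $|p|^2$, so it is all of $\mathfrak g$.

*Step 3: positivity.* Let $e$ be a pair of the first copy, with class $\mathcal C$. Suppose that at some time $t$,
$$b_0q_e+b_1\dot q_e+b_2\ddot q_e=0. \tag{5.9}$$
Put $v=b_1p+Bq$ with $B=b_0\,\mathrm{Id}-b_2A(t)\in\mathcal B$. At the state $(q,\dot q)(t)$ one has $v_e=0$, and so $L_{\mathcal C}v=0$ by (B2). The form $P=\langle L_{\mathcal C}v,v\rangle$ belongs to $\mathfrak g$ by (4.1). Therefore
$$0=\Delta(P)=2\langle L_{\mathcal C}\partial_sv,\partial_sv\rangle ,$$
so $(\partial_sv)_e=0$. Since $\ddot\nu=-A\nu$, this shows that $\nu_e$ also satisfies (5.9).

Suppose $q_e$ and $\dot q_e$ are independent on some interval. The two horizontal coordinates of $q_e$ are then a basis of solutions of a scalar linear equation of order two, which $\nu_e$ also solves. If they are always dependent, the same argument applies with an equation of order one. In both cases $\nu_e=\langle\beta_e,q_e\rangle$ on an interval, hence everywhere by analyticity. ∎

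## 6. Proof of the main results

### 6.1 Reduction to a local statement

A *section* is a small analytic hypersurface of $\mathcal M$ transverse to the flow. Its intersection with $\{H_V=E\}$ is symplectic, and is parametrized by dropping one coordinate. A *passage* $f(z,V)$ is the map induced by the flow between two such intersections. Write $\mathcal I(z,V;W)$ for the integral of $U_W$ along it.

Periodic orbits and connections are locally the zeros of a map $F(y,V)$, with $y$ and $F$ in $\mathbb R^{6N-12}$.

- *Periodic orbits.* Let $f_0$ be the passage from a section to itself along a given iterate of the orbit. Put $z_0=y$ and $F=f_0(z_0,V)-z_0$.
- *Connections.* Take sections of $\gamma^-$ and $\gamma^+$. Let $y=(y^u,y^s)$ be the coordinates of a point $z_{-1}$ of the local unstable manifold and of a point $z_0$ of the local stable manifold. Let $(z_n)_{n\le-1}$ and $(z_n)_{n\ge0}$ be their backward and forward iterates. Let $f_n$ be the passage starting from $z_n$, so that $f_{-1}$ goes from one section to the other. Put $F=f_{-1}(z_{-1},V)-z_0$.

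In both cases, $\det D_yF=0$ expresses the degeneracy to be excluded.

These objects depend only on the restriction of $V$ to a compact interval $K$. They are $C^4$ in $(y,V)$ for the norm of $C^r(K)$ with $r$ large, and analytic for $V\in\mathcal A$. The same holds for the sequences $z_n-z_{\pm\infty}$, in a space of exponentially decaying sequences. This follows from the construction of invariant manifolds by the implicit function theorem in sequence spaces [I].

An orbit as above is specified by $V$ and finitely many points and times. These data range over a second countable space, so countably many maps $F$ describe all periodic orbits and connections of all force laws. It thus suffices to show, for each $F$ and each compact ball of values of $y$, that the relatively closed set of those $V$ having a degenerate zero in this ball has empty interior.

If it has an interior point, it contains an open subset of $\mathcal A$. By Lemma 3.1, the following statement is then contradicted.

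**Proposition 6.1.** *There is no analytic map $y_0$ on a ball $\mathcal U$ such that $F(y_0(V),V)=0$ and $\det D_yF(y_0(V),V)=0$ for all $V\in\mathcal U$.*

Suppose that $y_0$ exists. Lifting its orbits gives a family $q_V$. We may assume that $D_yF$ has constant rank along $y_0$, and that either all $q_V$ are planar or none is. A non-zero $\xi\in\ker D_yF$ defines a non-trivial Jacobi field $\zeta$ along which $J$ is stationary.

### 6.2 First- and second-order identities

Let $\xi(V)$ be an analytic section of the kernel, and let $W\in\mathcal A$. Consider the chain $(z_n)$ for the force law $V+\varepsilon W$ and the parameter $y=(y_0+s\xi)(V+\varepsilon W)$. It has a single gap, between an arrival point $z^-$ and a departure point $z^+$. In a Darboux chart, $z^+-z^-=O(s^2)$.

Sum Lemma 2.3 over the passages. The terms at infinity vanish because $\partial_sz_n\to0$. For small $s$ we get
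$$\sum_n\partial_s\mathcal I_n=\omega(\partial_sz^+,\partial_\varepsilon z^+)-\omega(\partial_sz^-,\partial_\varepsilon z^-).$$
At $s=\varepsilon=0$ this yields
$$\sum_n\partial_s\mathcal I_n=0, \tag{6.1}$$
$$\sum_n\partial_s^2\mathcal I_n=\omega\big(\partial_s^2(z^+-z^-),\ \partial_\varepsilon z^+\big). \tag{6.2}$$
Identity (6.1) extends to smooth $W$ by density. The right side of (6.2) involves $Dy_0(V)W$, which the degenerate equation $F=0$ does not determine. The next subsection supplies the missing equations.

### 6.3 Coincidences determine the branch

A *coincidence* at $V_0$ is an analytic function of finitely many crossing states in $\mathcal M$, taken at fixed non-exceptional levels, which vanishes along $q_V$ for all $V$ near $V_0$. Evaluated on the chain, it is a function $h(y,V)$. Let $\mathcal K(V)$ be the set of vectors of $\ker D_yF$ annihilated by $D_yh$ for all coincidences $h$ at $V$.

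**Lemma 6.2.** *There is $V_0$ with $\mathcal K(V_0)=\{0\}$.*

*Proof.* Choose $V_0$ where $\dim\mathcal K$ is minimal. Finitely many coincidences cut out $\mathcal K(V_0)$ in $\ker D_yF$, and they remain coincidences at nearby $V$. There they cut out a space which contains $\mathcal K(V)$ and has dimension at most $\dim\mathcal K(V_0)$. By minimality this space is $\mathcal K(V)$. Thus $\mathcal K$ is an analytic bundle near $V_0$.

Suppose it has a non-vanishing analytic section $\xi$, with Jacobi field $\zeta$. The chains with $y=y_0+s^2\xi/2$ define a variation whose first-order part is zero. It is tame, with $\ell=(y_0,\xi)$, and null by (6.1). Its delays are $\sigma_e=dr_e(\zeta)/\dot r_e$, up to a common constant on each piece.

The difference of the squared speeds of two twins is a coincidence. Hence twins have the same $\dot\sigma_e$, and Proposition 5.1 gives $\dot\sigma_e=0$ for all $e$.

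The difference $r_e-r_{e'}$ within a class is also a coincidence, so $\sigma_e$ is constant on each class. By Lemma 4.3, all $\sigma_e$ equal one constant $\sigma$, and $\zeta-\sigma\dot q$ is a flex.

In the planar case, the vertical coordinates are coincidences, so $\zeta$ is horizontal. In both cases, Lemma 4.4 shows that the flex is an infinitesimal rotation. It leaves $J=\mu$ stationary, so its axis is vertical. Thus $\zeta$ is trivial, a contradiction. ∎

### 6.4 Conclusion

*Proof of Proposition 6.1.* By Lemma 6.2, one can select components of $F$ and finitely many coincidences to form a system with invertible $y$-differential at $V_0$. Near $V_0$, the branch $y_0$ is the unique solution of this system. It therefore extends to a $C^4$ function of $V\in C^r(K)$, and (6.2) holds for all smooth $W$.

Each crossing used in this system is the image of a point of the chain under an additional passage. Add these finitely many passages to the list of the $f_n$, and cut the time interval at their ends.

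Let $\xi$ be a non-vanishing analytic section of $\ker D_yF$, with Jacobi field $\zeta$. Let $W$ vanish near the exceptional values. The system, including the local invariant manifolds, then depends on $W$ only through the passages. The right side of (6.2) is therefore a sum of linear forms in the vectors $D_Vf_n\cdot W$. By hyperbolicity, these forms decay exponentially with $|n|$, together with their derivatives in $V$.

Apply Lemma 2.3 to $f_n$, with an initial point independent of $\varepsilon$:
$$\omega(D_zf_n\cdot\eta,\ D_Vf_n\cdot W)=-D_z\mathcal I_n\cdot\eta .$$
Since the sections are symplectic, every linear form in $D_Vf_n\cdot W$ equals $D_z\mathcal I_n\cdot\eta_n$ for a unique vector $\eta_n$. Thus (6.2) becomes
$$\sum_n\partial_s^2\mathcal I_n-\sum_nD_z\mathcal I_n\cdot\eta_n=0,$$
where only the second sum includes the additional passages.

Take the variation given by $y=y_0+s\xi$. Along each passage, subtract from $\partial_s^2q$ the Jacobi field generated by $\eta_n$. The result is a tame null variation whose first-order part is $\zeta$.

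By Proposition 5.1 and Lemma 4.4, and since $J$ is stationary, $\zeta$ is trivial in the non-planar case. In the planar case its horizontal part is trivial, and Proposition 5.3 gives $\nu_e=\langle\beta_e,q_e\rangle$ for its vertical part.

It remains to show that $\beta_e=0$. By Proposition 5.2, choose $V$ such that the rotation angle $\theta$ of the periodic orbit, or of the limit orbit $\gamma^+$, is an irrational multiple of $\pi$. Identify the horizontal plane with $\mathbb C$.

- In the periodic case, $\nu$ is periodic. So $\langle\beta_e,e^{in\theta}q_e(t)\rangle$ is independent of $n$, and $\beta_e=0$.
- For a connection, let $t_n$ be the successive times on the section of $\gamma^+$. Then $\nu_e(t_n)\to0$ and $q_e(t_{n+1})=e^{i\theta}q_e(t_n)+o(1)$. Since $|q_e|$ is bounded below, again $\beta_e=0$.

So $\zeta$ is trivial in every case, which contradicts $\xi\neq0$. ∎

*Proof of Theorem 1.2.* Non-degeneracy and transversality follow from section 6.1 and Proposition 6.1.

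The same reduction applies to the equations $F=0$, $\theta=\theta_0$, for each $\theta_0\in\pi\mathbb Q$. Proposition 5.2 excludes an analytic branch of solutions.

It also applies to the equations $dH_V(z)=0$, $H_V(z)=E$ on $\mathcal M$. Along an analytic branch of solutions, differentiating the second equation in the direction $W=1$ would give $\sum c_e=0$, which is false. ∎*Proof of Corollary 1.1.* Statement 1 follows from conclusions 1 and 2 of the theorem. Statement 2 holds because the zeros of the countably many maps $F(\cdot,V)$ are isolated. Statement 3 follows from the implicit function theorem, and statement 4 from the Birkhoff–Smale homoclinic theorem [S2]. ∎

### 6.5 Zero angular momentum?

The assumption $\mu\ne0$ makes $\mathcal M$ smooth, and it is used again in Lemma 4.4 and Proposition 5.2. The case $\mu=0$ is not settled here. Being a genericity statement, Theorem 1.2 also gives no information on any particular force law, such as Newton's.
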